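\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\arabic*),ref=\arabic*)}

\renewcommand{\k}{\mathbbm{k}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\Irrep}{\mathrm{Irrep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}

\title{Quasi-invariant polynomials of finite Coxeter groups\\ in characteristic $p$}
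\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite Coxeter group $W$ and every prime $p\nmid|W|$, we determine the multiplicities $m$ for which the $m$-quasi-invariant polynomials have different Hilbert series in characteristics $p$ and $0$. This was previously known in rank two. For symmetric groups we solve the same problem for all primes. The answer disproves a conjecture of Ren and Xu for every $S_n$ with $n\geq4$. We also disprove their freeness conjecture in every odd characteristic.
\end{abstract}

\section{Introduction}

Let $W$ be a finite Coxeter group of rank $r$, acting on its reflection representation $\h$. Write $\Sigma$ for its set of reflections, and choose a root $\alpha_s\in\h^*$ for each $s\in\Sigma$. A \emph{multiplicity} is a function $m:\Sigma\to\Z$ that is constant on conjugacy classes.

\begin{definition}
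For a multiplicity $m\geq0$, the ring $Q_m(W,\k)$ of \textbf{$m$-quasi-invariants} consists of those $f\in\k[\h]$ such that $\alpha_s^{2m_s+1}$ divides $f-sf$ for every $s\in\Sigma$.
\end{definition}

We write $\H(V)=\sum_d\dim(V_d)t^d$ for the Hilbert series of a graded space $V$. Let $\k_0$ be a splitting field for $W$ of characteristic $0$, and let $\k_p=\overline{\mathbb F}_p$. Over $\k_p$, the representation $\h$ is obtained by reducing a $W$-stable lattice.

In characteristic $0$, the quasi-invariants are free over $\k_0[\h]^W$ \cite{eg}, \cite{beg}, and their Hilbert series is given by a formula of Felder and Veselov \cite{fv}. In characteristic $p$ the series can be larger, and we want to know when it is. For $S_n$ with $n\geq 3$, Ren and Xu \cite[Theorem 2.6]{rx} proved that it is larger if
\begin{equation}\label{eq:rx}
\frac1n\leq\left\{\frac{m}{p^a}\right\}\leq\frac{n+1}{2n}-\frac{n-1}{2(n-2)p^a}
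\end{equation}
for some $a$, where $\{x\}$ is the fractional part of $x$. They conjectured that this condition is necessary, and that $Q_m$ is free for all odd $p$ \cite[Conjectures 2.9 and 2.10]{rx}. Both statements were proved for $S_3$ by Wang \cite{wang} and Wang and Yee \cite{wy}. Wang \cite[Theorem 1.2]{dihedral} then solved the problem for dihedral groups with $p\nmid|W|$. We know of no earlier solution for an irreducible group of rank at least three.

The quasi-invariants of a product of groups form a tensor product, so we may take $W$ irreducible. Let $h$ be its Coxeter number. For a multiplicity $m$ and a power $q$ of $p$, define a number $\ell(m)$ and a multiplicity $\langle m\rangle_q$ by
\[\ell(m)=\frac2r\sum_{s\in\Sigma}m_s,\qquad (\langle m\rangle_q)_s=\min\big(m_s\bmod q,\ (-1-m_s)\bmod q\big),\]
where residues are taken in $\{0,\dots,q-1\}$. For constant $m$ we have $\ell(m)=mh$.

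\begin{theorem}\label{thm:main}
Let $W$ be an irreducible finite Coxeter group, let $p\nmid|W|$, and let $m\geq0$. Then $\H(Q_m(W,\k_p))\neq\H(Q_m(W,\k_0))$ if and only if
\begin{equation}\label{eq:main}
\ell(\langle m\rangle_{p^a})\geq p^a
\end{equation}
for some $a\geq1$. If there is no such $a$, then $Q_m(W,\k_p)$ is free over $\k_p[\h]^W$.
\end{theorem}

For constant $m$, condition \eqref{eq:main} reads $\frac1h\leq\{\frac m{p^a}\}\leq\frac{h-1}h-\frac1{p^a}$. For dihedral groups it is the union, over all two-dimensional representations, of the conditions in \cite[Theorem 1.2]{dihedral}. For symmetric groups we can remove the hypothesis on $p$.

\begin{theorem}\label{thm:sn}
Let $S_n$ act on $\k[x_1,\dots,x_n]$ with $n\geq 2$, and let $p$ be any prime. Then $\H(Q_m(S_n,\k_p))\neq\H(Q_m(S_n,\k_0))$ if and only if
\begin{equation}\label{eq:sn}
\frac1n\leq\left\{\frac m{p^a}\right\}\leq\frac{n-1}n-\frac1{p^a}
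\end{equation}
for some $a\geq1$.
\end{theorem}

In particular the two series agree when $p>mn$, as Ren and Xu predicted. But $\frac{n-1}n>\frac{n+1}{2n}$ for $n\geq4$, so \eqref{eq:rx} is not necessary for any such $n$. For example, \eqref{eq:rx} has no solution for $n=4$, $p=7$, $m=4$. Yet
\[\big((x_2-x_3)(x_2-x_4)(x_3-x_4)\big)^7\prod_{i<j}(x_i-x_j)^2\]
is a quasi-invariant of degree $33$, in an isotypic component that begins in degree $35$ in characteristic $0$. The freeness conjecture fails as well.

\begin{theorem}\label{thm:nonfree}
Let $p\nmid|W|$, or let $W=S_n$ and $p$ be odd. Suppose that the Hilbert series in characteristics $p$ and $0$ differ for $W$, but agree for all its parabolic subgroups of rank two. Then $Q_m(W,\k_p)$ is not free over the invariants. This happens for $S_n$ whenever $n\geq4$, $p$ is odd, and $m=\lfloor(p^a-1)/3\rfloor$ with $p^a\geq11$.
\end{theorem}

In rank two, \cite{dihedral} also treats each isotypic component separately and computes the series when it jumps. We do not do this in higher rank, and we treat primes dividing $|W|$ only for symmetric groups.

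Section \ref{sec:gen} introduces vector-valued quasi-invariants and recalls their structure in characteristic $0$. Section \ref{sec:red} discusses reduction modulo $p$ and proves Theorem \ref{thm:nonfree}. In Section \ref{sec:frob} we show that \eqref{eq:main} forces a jump, and we prove a tensor product formula that builds $Q_m$ one base $p$ digit at a time. In Section \ref{sec:cher} we handle a single digit by counting simple modules over Cherednik algebras, and we finish the proof of Theorem \ref{thm:main}. Section \ref{sec:sn} proves Theorem \ref{thm:sn}.

\section{Generalities on vector-valued quasi-invariants}\label{sec:gen}

Let $\OO$ be the ring of Witt vectors of $\k_p$, take $\k_0=\Frac\OO$, and let $\k$ be $\k_0$ or $\k_p$. We work in one of two settings.
\begin{itemize}
\item[(A)] $W$ is irreducible and $p\nmid|W|$. Reduction modulo $p$ identifies the sets $\Irrep(W)$ over $\k_0$ and $\k_p$.
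\item[(B)] $W=S_n$, $p$ is odd, and $\h$ is the permutation representation. If $p\nmid n$ we may use its sum-zero part instead, which only removes a tensor factor $\k[x_1+\dots+x_n]$.
\end{itemize}
Put $P=\k[\h]$ and $R=P^W$. In both settings the $\alpha_s$ are pairwise non-proportional, $R$ is a polynomial ring with the usual degrees, $P$ is free over $R$, and stabilizers of points of $\h$ are parabolic subgroups.

For a union of conjugacy classes $I\subset\Sigma$, let $1_I$ be its indicator function, let $\delta_I=\prod_{s\in I}\alpha_s$, and let $\chi_I$ be the character of $W$ on $\k\delta_I$. We write $\delta=\delta_\Sigma$. In setting (A), $\sum_sm_s(1-s)$ acts on $\h$ by the scalar $\ell(m)$, so $\ell(m)$ is an integer. The roots in a class $C$ span $\h^*$, so $\ell(1_C)\geq2$.

\subsection{Twisting and duality}

Let $\tau$ be a finite-dimensional $W$-module. For $f\in\Frac(P)\otimes\tau$ and $s\in\Sigma$, write $f=f_s^++f_s^-$ according to the eigenspaces $\tau_s^\pm$ of $s$ on $\tau$. Let $v_s$ be the order of vanishing along $\alpha_s=0$. For a multiplicity $\mu$, put
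\[G_\mu(\tau)=\{f\in P[\delta^{-1}]\otimes\tau\mid v_s(f_s^+)\geq0\text{ and }v_s(f_s^-)\geq\mu_s\text{ for all }s\}.\]
For even $\mu\geq0$ these are the $\tau$-valued quasi-invariants of Berest and Chalykh \cite{bc}. Negative multiplicities appear for $\tau=\h$ in work of Abe \cite{abe}.

The module $G_\mu(\tau)$ is a graded reflexive $P$-module with a diagonal $W$-action. Its dual is $G_{-\mu}(\tau^*)$, and its determinant is generated by $\prod_s\alpha_s^{\mu_s\dim\tau_s^-}$. We will use Saito's criterion in the following form: an injective graded map between reflexive modules of equal rank is an isomorphism if their determinants are generated in the same degree.

For a multiplicity $m$ of any sign, let $Q_m$ be the set of $f\in P[\delta^{-1}]$ with $v_s(f+sf)\geq0$ and $v_s(f-sf)\geq2m_s+1$ for all $s$. For $m\geq0$ this is $Q_m(W,\k)$. If $f\in\Frac(P)\otimes\tau$ is fixed by $s$, then $v_s(f_s^+)$ is even and $v_s(f_s^-)$ is odd, when finite. Hence
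\[Q_m(\tau):=(Q_m\otimes\tau)^W=G_{2m}(\tau)^W=G_{2m+1}(\tau)^W.\]
This is a left exact functor of $\tau$, and $Q_m(\k W)\cong Q_m$.

\begin{lemma}\label{lem:basic}
Let $m^I$ be the multiplicity equal to $-1-m$ on $I$ and to $m$ elsewhere.
\begin{enumerate}
\item Division by $\prod_{s\in I}\alpha_s^{2m_s+1}$ gives isomorphisms $Q_m\cong Q_{m^I}$ and $Q_m(\tau)\cong Q_{m^I}(\tau\otimes\chi_I)$.\label{twist}
\item The elements of $G_{2(m+1_I)}(\tau)$ on which $W$ acts by $\chi_I$ form the space $\delta_IQ_m(\tau)$.\label{semi}
\item We have $P\otimes_RQ_m(\tau)=G_{2m+1}(\tau)$. If $Q_m(\tau)$ is free over $R$, then the dual of a basis is a basis of $Q_{-1-m}(\tau^*)$.\label{dual}
\end{enumerate}
\end{lemma}

\begin{proof}
In \ref{twist}, the division exchanges the two conditions at each $s\in I$. Part \ref{semi} follows from the parity statement above.

In \ref{dual}, both sides are reflexive, since $P$ is free over $R$. They agree away from the reflection hyperplanes by Galois descent. Let $v$ be a general point of the hyperplane of $s$. Near $v$, the module $G_{2m+1}(\tau)$ is generated by $\tau_s^+$ and $\alpha_s^{2m_s+1}\tau_s^-$, so its fiber is spanned by global elements $f$ fixed by $s$. Choose $g\in P$ equal to $1$ at $v$ and to $0$ on the rest of $Wv$. Then $\sum_ww(gf)$ is invariant and equals $2f$ in the fiber at $v$. So the two sides agree in codimension one, and are equal. Finally, the dual of an invariant basis of $G_{2m+1}(\tau)$ is an invariant basis of $G_{-2m-1}(\tau^*)$.
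\end{proof}

\subsection{Characteristic zero}

For a multiplicity $c$, the rational Cherednik algebra $H_c$ is generated by $P$, $W$ and the Dunkl operators
\[D_y=\partial_y-\sum_{s\in\Sigma}c_s\frac{\alpha_s(y)}{\alpha_s}(1-s),\qquad y\in\h.\]
We define it over $\OO$, as a subalgebra of $\mathcal D\rtimes W$ with $\mathcal D=\OO[\h][\delta^{-1}]\langle\partial_y\rangle$, and then extend scalars. It is graded with $\deg D_y=-1$, and $[D_y,x]=x(y)-\sum_sc_s\,(x-sx)(y)\,s$ for $x\in\h^*$. Its standard modules are $M_c(\tau)=P\otimes\tau$. For $c\geq0$, it preserves $G_{2c}(\tau)$ \cite[\S3]{bc}. The proof there is a rank one computation, which is valid whenever $2$ is invertible.

For $\tau\in\Irrep(W)$ over $\k_0$, put $c_\tau(m)=\sum_sm_s(1-\tr_\tau(s)/\dim\tau)$.

\begin{theorem}[{\cite[\S\S7--8]{bc}, \cite{opdam}}]\label{thm:zero}
Let $\k=\k_0$. For each multiplicity $d$ there is a permutation $\tau\mapsto\tau_d$ of $\Irrep(W)$, preserving dimensions and traces of reflections, such that $G_{2d}(\tau)\cong P\otimes\tau_d$ with generators in degree $c_\tau(d)$. For $d\geq0$ this is an isomorphism of $H_d$-modules $G_{2d}(\tau)\cong M_d(\tau_d)$. For $W=S_n$ we have $\tau_d=\tau$.
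\end{theorem}

The case of general $d$ reduces to $d\geq0$: if $J=\{s\mid d_s<0\}$, then multiplication by $\prod_{s\in J}\alpha_s^{2d_s}$ identifies $G_{2|d|}(\tau\otimes\chi_J)\otimes\chi_J$ with $G_{2d}(\tau)$. The theorem gives, over $\k_0$,
\begin{equation}\label{eq:zero}
\H(Q_m(\tau))=t^{c_\tau(m)}\H((P\otimes\tau_m)^W),\qquad\H(Q_m)=\sum_\tau\dim(\tau)\,t^{c_\tau(m)}\H((P\otimes\tau)^W).
\end{equation}

Call an irreducible $\tau$ \emph{of reflection type} if $\dim\tau=r$ and $\dim\tau_s^-=1$ for all $s$. In that case $c_\tau=\ell$.

\begin{corollary}\label{cor:range}
Over $\k_0$, if $\tau$ is of reflection type, then $Q_m(\tau)$ is free of rank $r$. The degrees of its generators lie between $\ell(m)+1$ and $\ell(m)+h-1$, and at most one equals $\ell(m)+h-1$.
\end{corollary}

\begin{proof}
The module $(P\otimes\tau_m)^W$ is free of rank $r$, vanishes in degree $0$, and has dimension at most one in degree $1$. This gives the lower bound. The rest follows by applying the same remark to the dual module $Q_{-1-m}(\tau^*)$, since $\ell(-1-m)=-h-\ell(m)$.
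\end{proof}

\section{Reduction modulo $p$}\label{sec:red}

Let $M$ be one of $Q_m$, $Q_m(\tau)$, $G_\mu(\tau)$ or $\Hom_W(\rho,G_\mu(\tau))$, where $\rho,\tau$ are $\OO W$-lattices. In each degree, $M$ is defined by linear equations over $\OO$. So $M(\OO)/pM(\OO)$ is a submodule of $M(\k_p)$ with Hilbert series $\H(M(\k_0))$.

\begin{definition}
The module $M$ \textbf{lifts} if $\H(M(\k_p))=\H(M(\k_0))$. It is \textbf{good} if it lifts and $M(\k_p)$ is free over $R$.
\end{definition}

Both properties pass to direct summands defined over $\OO$. By Lemma \ref{lem:basic}, they hold for $Q_m$ if and only if they hold for $Q_{m^I}$. Freeness over $R$ is the same as being maximal Cohen--Macaulay. It can therefore be tested over the subring $R^q$ of $q$-th powers, or over $P^q$ when the action of $R^q$ extends to $P^q$.

Fix $m\geq0$. For a parabolic subgroup $W'$, acting on the same space $\h$, form the module $G=G_{2m+1}(\OO W')$ using the reflections of $W'$. Let $N(W')$ be the quotient of $G(\k_p)$ by $G/pG$. By Lemma \ref{lem:basic} \ref{dual}, $N(W')=0$ if and only if the quasi-invariants of $W'$ lift.

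\begin{lemma}\label{lem:local}
Let $v\in\h(\k_p)$ have stabilizer $W_v$. Then the localization $N(W)_v$ is a direct sum of $[W:W_v]$ copies of $N(W_v)_v$.
\end{lemma}

\begin{proof}
The condition at a reflection $s\notin W_v$ disappears after localizing at $v$, both over $\OO$ and over $\k_p$. Moreover, $\OO W$ is a free $\OO W_v$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonfree}]
We use the standard lifting argument for reflexive modules. Let $G=G_{2m+1}(\OO W)$ and $\bar G=G/pG$. Quasi-invariants lift in rank at most one, so by Lemma \ref{lem:local} the nonzero module $N(W)$ is supported in codimension at least three. Hence $\Ext^i_P(N(W),P)=0$ for $i\leq2$.

Suppose $Q_m(W,\k_p)$ is free. Then so is $G(\k_p)$, and it follows that $\bar G^\vee=G(\k_p)^\vee$ is free and $\Ext^1_P(\bar G,P)=0$. Put $E=\Ext^1_{\OO[\h]}(G,\OO[\h])$. We obtain an exact sequence
\[0\to G^\vee\xrightarrow{p}G^\vee\to\bar G^\vee\to E\xrightarrow{p}E\to0.\]
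By Nakayama's lemma $E=0$. So $G^\vee/pG^\vee$ is free, and therefore $G^\vee$ and $G=G^{\vee\vee}$ are free. Now $\bar G\subset G(\k_p)$ are free modules that agree in codimension one. This gives $N(W)=0$, a contradiction.

For the example we use Theorem \ref{thm:sn}, whose proof does not depend on this one. Write $3m=p^a-j$ with $1\leq j\leq3$. Since $4m\geq p^a$, the series differ for $S_n$. They agree for $S_2\times S_2$, so it remains to check that $3\langle m\rangle_q<q$ for all powers $q$ of $p$. This is clear for $q\geq p^a$, so let $q<p^a$. If $p=3$, then $m\equiv-1\pmod q$. Otherwise $j\leq2$, and $m'=m\bmod q$ satisfies $3m'+j=q$ or $3m'+j\geq2q$. These give $3m'<q$ and $3(q-1-m')<q$ respectively.
\end{proof}

\section{Frobenius-type quasi-invariants}\label{sec:frob}

From now on $\k=\k_p$ unless stated otherwise, and $q$ is a power of $p$. Let $\tau^{[q]}$ be the Frobenius twist of a $W$-module $\tau$. For $f=\sum f_i\otimes v_i$, put $f^{[q]}=\sum f_i^q\otimes v_i\in\Frac(P)\otimes\tau^{[q]}$. In setting (A), twisting permutes $\Irrep(W)$ and preserves the dimensions of the spaces $\tau_s^\pm$.

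The next proposition uses the construction of Ren and Xu \cite{rx}, which Wang \cite[\S5]{dihedral} extended by character twists. Applying it to negative multiplicities gives the full range \eqref{eq:main}.

\begin{proposition}\label{prop:jump}
In setting (A), if $\ell(\langle m\rangle_q)\geq q$, then $Q_m$ does not lift.
\end{proposition}

\begin{proof}
After replacing $m$ by a suitable $m^I$, we may assume that $m=u+qd$ with $u=\langle m\rangle_q$. Choose $\tau$ with $\tau_d=\h$. It is of reflection type, and over $\k_0$ the module $Q_d(\tau)$ has a nonzero element of degree $\ell(d)+1$. So there is such an element $f$ over $\k_p$.

Since $2u+1\leq q$, we have $q(2d+1)\geq2m+1$. Therefore $f^{[q]}\in Q_m(\tau^{[q]})$. Its degree is $q\ell(d)+q\leq\ell(m)$, so $Q_m(\tau^{[q]})$ does not lift, by Corollary \ref{cor:range}.
\end{proof}

Call a multiplicity $u$ \emph{$q$-reduced} if $|2u_s+1|\leq q$ for all $s$. In that case $Q_u$ is a $P^q$-module, because $v_s(g-sg)\geq q$ for $g\in P^q$. Let $E$ be a finitely generated graded reflexive $P\rtimes W$-module. Write $E^{[q]}$ for $E$ regarded as a $P^q$-module through the Frobenius isomorphism $P\cong P^q$, with degrees multiplied by $q$. Define the graded $R$-module
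\[\Phi_u(E)=\big((Q_u\otimes_{P^q}E^{[q]})^{\vee\vee}\big)^W.\]
The double dual is the intersection of the localizations at the height one primes of $P^q$. Since $Q_u$ is flat at these primes, $\Phi_u$ is left exact.

The following formula is reminiscent of Steinberg's tensor product theorem. A related periodicity for multiarrangements of three lines is studied in \cite{tu}.

\begin{lemma}\label{lem:tensor}
If $u$ is $q$-reduced, then $\Phi_u(G_{2d}(\tau))=Q_{u+qd}(\tau^{[q]})$. In particular, $\Phi_u(P\otimes\tau)=Q_u(\tau^{[q]})$.
\end{lemma}

\begin{proof}
Both sides are subspaces of $(\Frac(P)\otimes\tau^{[q]})^W$ defined by conditions at height one primes. At primes other than the $(\alpha_s^q)$, both conditions say that there is no pole. The localization of $Q_u$ at $(\alpha_s^q)$ is
\[X=\{g\in\Frac(P)\mid v_s(g+sg)\geq0,\ v_s(g-sg)\geq2u_s+1\}.\]
So the tensor product localizes to $X\otimes(\tau^{[q]})_s^+\oplus\alpha_s^{2qd_s}X\otimes(\tau^{[q]})_s^-$. If $f$ is invariant, the entries of $f_s^+$ are even under $s$ and those of $f_s^-$ are odd. Hence $f$ lies in this localization exactly when $v_s(f_s^+)\geq0$ and $v_s(f_s^-)\geq2qd_s+2u_s+1$.
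\end{proof}

Let $\theta=\sum x_i\otimes y_i\in(P\otimes\h)^W$, where $x_i$ and $y_i$ are dual bases. If $u$ is $q$-reduced, then $\theta^{[q]}\in Q_u(\h^{[q]})$.

\begin{lemma}\label{lem:euler}
Let $u$ be $q$-reduced. Assume setting (A), or that $W=S_{p+1}$, $\h$ is the sum-zero representation and $u\geq0$. If $Q_u(\h^{[q]})$ is good and $q\leq\ell(u)+h$, then $\theta^{[q]}$ belongs to a basis of $Q_u(\h^{[q]})$.
\end{lemma}

\begin{proof}
Write $\theta^{[q]}=\sum f_j\xi_j$ in a homogeneous basis $\xi_j$. By Corollary \ref{cor:range}, the $f_j\in R$ have degree less than $h$. Suppose that none of them is a nonzero constant. At most $r-1$ basic invariants have degree less than $h$, so the $f_j$ have a common zero $v\neq0$.

Choose $x\in\h^*$ with $x(v)\neq0$. In setting (A), average $x$ so that it is fixed by $W_v$. Then $x^{[q]}\in(\h^{[q]})^*$ kills $(\xi_j)_s^-$ for every reflection $s\in W_v$, so $\langle x^{[q]},\xi_j\rangle$ is regular at $v$. In the other case $\xi_j$ is a polynomial. Pairing our equation with $x^{[q]}$ and evaluating at $v$ gives $x(v)^q=0$, a contradiction.
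\end{proof}

\section{Cherednik algebras in characteristic $p$}\label{sec:cher}

In this section we are in setting (A). If $W\cong(\Z/2)^r$, then every $G_\mu(\tau)$ is a sum of free modules of rank one defined over $\OO$, and is good. In rank one \eqref{eq:main} never holds, so we may assume $r\geq2$.

\subsection{A single digit}

Let $e$ and $e_I$ be the idempotents of the trivial character and of $\chi_I$. We use the shift isomorphism
\begin{equation}\label{eq:shift}
e_IH_{c+1_I}e_I=\delta_I\,(eH_ce)\,\delta_I^{-1}
\end{equation}
of \cite{beg} and \cite[\S5]{bc}, which is proved there in characteristic $0$. By the PBW theorem and induction on the order of an operator, $H_c(\OO)=H_c(\k_0)\cap(\mathcal D\rtimes W)$. So \eqref{eq:shift} holds over $\OO$, and hence over $\k_p$.

For $c\geq0$, put $\bQ_c=G_{2c}(\k W)$. It consists of the elements $\sum f_ww\in P\rtimes W$ with $v_s(f_w-f_{sw})\geq2c_s$ for all $s$ and $w$. Suppose that $2c_s\leq p$ for all $s$. Then right multiplication by $A=P^p\rtimes W$ preserves $\bQ_c$. It commutes with $H_c$, since derivations kill $P^p$. For $\sigma\in\Irrep(W)$, on which the augmentation ideal $P^p_+$ acts by zero, define the finite-dimensional graded $H_c$-module
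\[\Delta_c(\sigma)=\bQ_c\otimes_A\sigma.\]
We have $e\bQ_c\cong Q_c$, so $e\Delta_c(\sigma)\cong(Q_c/P^p_+Q_c\otimes\sigma)^W$.

\begin{lemma}\label{lem:lowest}
Let $0\leq2c\leq p$, and suppose $Q_c$ is good.
\begin{enumerate}
\item If $\ell(c)+h\leq p$, then $e\Delta_c(\sigma)\neq0$ for all $\sigma$.\label{low1}
\item If $\ell(c)+h=p+1$ and $Q_{c-1_C}$ is good for each class $C$, then $e\Delta_c(\sigma)\neq0$ for all $\sigma\neq\sgn$.\label{low2}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $e\Delta_c(\sigma)=0$, and let $f\in Q_c(\sigma)$ be a nonzero element of least degree. Then $f\in P^p_+Q_c\otimes\sigma$. By averaging, $f=\langle g,\theta^{[p]}\rangle$ for some $g\in Q_c(\sigma\otimes(\h^{[p]})^*)$ of degree $\deg f-p$.

Let $\xi_1,\dots,\xi_r$ be a basis of $Q_c(\h^{[p]})$ in order of increasing degree, with dual basis $\omega_j$. Then $g=\sum f_j\otimes\omega_j$, where $f_j=\langle g,\xi_j\rangle$. Since $Q_c$ is a ring, $f_j\in Q_c(\sigma)$. Its degree is $\deg f-p+\deg\xi_j$, so $f_j=0$ whenever $\deg\xi_j<p$. In case \ref{low1} this holds for all $j$ by Corollary \ref{cor:range}, which contradicts $f\neq0$.

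In case \ref{low2}, the same corollary gives $g=f_r\otimes\omega_r$ with $\deg\omega_r=-p$ and $\deg f_r=\deg f$. We claim that $v_s(\omega_r)=-2c_s-1$ for all $s$. Otherwise, by parity, $\omega_r$ lies in $Q_{-1-c+1_C}((\h^{[p]})^*)$ for some class $C$. This module is good by hypothesis, so it vanishes below degree
\[\ell(-1-c+1_C)+1=-p+\ell(1_C)>-p.\]
This proves the claim.

As $g$ is a polynomial, $f_r$ is divisible by $\prod_s\alpha_s^{2c_s+1}$. So $\deg f\geq b:=\sum_s(2c_s+1)$. By Lemma \ref{lem:basic}, the generators of $Q_c(\sigma)$ have degrees $b-b_i$, where the $b_i$ are the degrees of the generators of $Q_c(\sigma^*\otimes\sgn)$. These are positive unless $\sigma=\sgn$. Hence $\sigma=\sgn$.
\end{proof}

For $d\geq0$, let $W_d$ be the normal subgroup generated by the reflections $s$ with $d_s\neq0$.

\begin{proposition}\label{prop:digit}
Let $d\geq0$ and $\rho\in\Irrep(W)$. Suppose that $\ell(d)\leq p$, or that $\ell(d)=p+1$ and $\rho^{W_d}=0$. Then $\Hom_W(\rho,G_{2d}(\tau))$ is good for all $\tau$.
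\end{proposition}

\begin{proof}
It suffices to take $\tau=\k W$. In this proof, modules are graded and bounded below, and we consider them up to shifts of the grading. A simple $H_c$-module is the head of a standard module, so there are at most $|\Irrep(W)|$ of them. If $\rho$ occurs in a module, then it occurs in a simple subquotient. Recall also that an idempotent sends a simple module to zero or to a simple module, and that the nonzero images of distinct simple modules are distinct.

Call $c$ \emph{admissible} if $0\leq2c\leq p$, the module $\bQ_c$ is good, and the $\Delta_c(\sigma)$ are simple and distinct. The multiplicity $0$ is admissible, since $\Delta_0(\sigma)=P/P^p_+P\otimes\sigma$.

Let $c$ be admissible and let $c'=c+1_I$ satisfy $2c'\leq p$. By Lemma \ref{lem:basic} \ref{semi}, we have $e_I\bQ_{c'}=\delta_Ie\bQ_c$. So \eqref{eq:shift} identifies $e_I\Delta_{c'}(\sigma)$ with $e\Delta_c(\sigma)$. This has two consequences.
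\begin{itemize}
\item[(a)] If $e\Delta_c(\sigma)\neq0$, then exactly one composition factor $L_\sigma$ of $\Delta_{c'}(\sigma)$ is not killed by $e_I$. The modules $L_\sigma$ are distinct.
\item[(b)] Let $N$ be the quotient of $\bQ_{c'}$ by the reduction of $\bQ_{c'}(\OO)$, and let $N'=\Tor_1^{P^p}(\bQ_{c'},\k)$. These are $H_{c'}$-modules. They are killed by $e_I$, because $Q_c$ is good. If $\rho$ occurs in neither of them, then $\Hom_W(\rho,\bQ_{c'})$ is good.
\end{itemize}

First suppose $\ell(c)+h\leq p$. Then $2c'\leq p$ holds automatically. By (a) and Lemma \ref{lem:lowest} \ref{low1}, the $L_\sigma$ are all the simple $H_{c'}$-modules. So $e_I$ kills no nonzero module. Hence $N=N'=0$ and $\Delta_{c'}(\sigma)=L_\sigma$, which means that $c'$ is admissible. By induction, every $c\geq0$ with $\ell(c)+h\leq p+1$ is admissible. So is every $d\geq1$ with $\ell(d)\leq p$, by taking $c=d-1$ and $I=\Sigma$.

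Next let $d\geq1$ and $\ell(d)=p+1$. Since $r\geq2$, we have $2d_s<\ell(d)$ for all $s$. Take $c=d-1$, which is admissible, and $I=\Sigma$. Each $c-1_C$ is admissible or equal to $c^C$, so Lemma \ref{lem:lowest} \ref{low2} applies. By (a), at most one simple $H_d$-module is killed by $e_\Sigma$. Since $\ell(d)=1$ in $\k$, the trivial representation of $W$ is an $H_d$-module on which $\h^*$ and the $D_y$ act by zero. It must be that one module. Therefore $W$ acts trivially on $N$ and $N'$, and the claim follows from (b).

The case $d=0$ is clear. It remains to treat $d$ supported on one of two conjugacy classes. Then $W_d$ is of type $D_r$ or $A_1^r$ in $B_r$, of type $D_4$ in $F_4$, or of type $I_2(j)$ in $I_2(2j)$. It has rank $r$, so passing to $W_d$ changes neither $\ell(d)$ nor $G_{2d}(\tau)$. Either $W_d\cong(\Z/2)^r$, or $W_d$ is irreducible and the cases above apply to it. So $\Hom_{W_d}(\rho,G_{2d}(\tau))$ is good for $W_d$. Since $P^{W_d}$ is free over $R$, its summand $\Hom_W(\rho,G_{2d}(\tau))$ is good for $W$.
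\end{proof}

\subsection{Arbitrary multiplicities}

Call $m\geq0$ \emph{unobstructed} if \eqref{eq:main} fails for all $a\geq1$. Then $\langle m\rangle_q$ is unobstructed too, since $\langle\langle m\rangle_q\rangle_{q'}=\langle m\rangle_{\min(q,q')}$. The next proposition and Proposition \ref{prop:jump} together prove Theorem \ref{thm:main}.

\begin{proposition}\label{prop:good}
If $m$ is unobstructed, then $Q_m$ is good.
\end{proposition}

\begin{proof}
Let $q\geq1$ be the least power of $p$ such that $m$ is $pq$-reduced. We use induction on $q$. We have $m=\langle m\rangle_{pq}$, so $\ell(m)\leq pq-1$. If $q=1$, Proposition \ref{prop:digit} applies with $d=m$.

Otherwise write $m=u+qd$ with $|u_s|\leq(q-1)/2$, so that $d\geq0$. Let $J=\{s\mid u_s<0\}$. Then $d\geq1_J$ and $u^J=\langle m\rangle_q$. By induction $Q_{u^J}$ is good, and hence so is $Q_u$. Therefore $Q_u\cong P^q\otimes V$ as a graded $P^q\rtimes W$-module, where $V=Q_u/P^q_+Q_u$.

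We first show that $\ell(d)\leq p+1$. We have $\ell(1_Ju^J)\leq q-1$ and $\ell(1_J)\leq\ell(d)$, so
\[q\ell(d)=\ell(m)-\ell(u)\leq\ell(m)+\ell(1_Ju^J)+\ell(1_J)\leq(pq-1)+(q-1)+\ell(d).\]
This gives $\ell(d)\leq p+1+\frac{p-1}{q-1}$. So $\ell(d)>p+1$ would force $q=p$, $\ell(1_J)=p+2$ and $\ell(1_Ju^J)=p-1$. If $J$ is one class, this is impossible because $\ell(1_J)$ divides $\ell(1_Ju^J)$. If $J$ consists of two classes, then $\ell(1_J)=h$ is even, while $p+2$ is odd.

Next we show that $V^{W_d}=0$ if $\ell(d)=p+1$. In this case
\[\ell(-1-u)+h=-\ell(u)=q(p+1)-\ell(m)>q.\]
By Lemma \ref{lem:euler}, $\theta^{[q]}$ belongs to a basis of $Q_{-1-u}(\h^{[q]})$. The corresponding dual basis vector has entries $\omega_i\in Q_u$ with $\sum x_i^q\omega_i=1$. Let $f\in Q_u^{W_d}$. Then $fQ_u\subset Q_u$. Indeed, if $d_s\neq0$, then $f$ is $s$-invariant and $v_s(f)\geq0$. If $d_s=0$, then $u_s\geq0$, so the condition at $s$ is closed under products. Hence $f=\sum x_i^q(f\omega_i)\in P^q_+Q_u$, as required.

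By Lemma \ref{lem:tensor}, for each $\tau\in\Irrep(W)$ we have an isomorphism of graded $R^q$-modules
\[Q_m(\tau^{[q]})\cong(V\otimes G_{2d}(\tau)^{[q]})^W\cong\bigoplus_{\rho\in\Irrep(W)}(V\otimes\rho^{[q]})^W\otimes\Hom_W(\rho,G_{2d}(\tau))^{[q]}.\]
We have just shown that Proposition \ref{prop:digit} applies to every $\rho$ that contributes. So $Q_m$ is free over $R^q$, and hence over $R$. Moreover, the Hilbert series of the right side does not change if we replace $G_{2d}(\tau)$ by $P\otimes\tau_d$, generated in degree $c_\tau(d)$. Using Lemma \ref{lem:tensor} again, and \eqref{eq:zero} for the good module $Q_u$, we obtain
\[\H(Q_m(\tau^{[q]}))=t^{qc_\tau(d)}\H\big(Q_u((\tau_d)^{[q]})\big)=t^{c_\tau(m)}\H((P\otimes\pi(\tau))^W),\qquad\pi(\tau)=((\tau_d)^{[q]})_u.\]
The permutation $\pi$ preserves $\dim\tau$ and $c_\tau$. Multiplying by $\dim\tau$ and summing over $\tau$ gives the characteristic $0$ series in \eqref{eq:zero}.
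\end{proof}

\section{Symmetric groups in modular characteristic}\label{sec:sn}

We now prove Theorem \ref{thm:sn}. Condition \eqref{eq:sn} says that $n\langle m\rangle_q\geq q$ for $q=p^a$, and we again call $m$ unobstructed if it never holds. The case $p>n$ follows from Theorem \ref{thm:main}. The case $n=2$ is in \cite[\S2]{rx}. For $n=3$ the conditions \eqref{eq:rx} and \eqref{eq:sn} coincide, and the primes $2$ and $3$ are covered by \cite{wy}. So let $n\geq4$ and $p\leq n$.

\subsection{Multiplicities where the series differ}

\begin{proposition}\label{prop:snjump}
If $n\langle m\rangle_q\geq q$ for some $q$, then $Q_m$ does not lift. If $n\geq p+2$, then every $m\geq1$ satisfies this condition.
\end{proposition}

\begin{proof}
First suppose $\langle m\rangle_q=m\bmod q$; this case is due to Ren and Xu. In characteristic $0$, the least degree of a nonsymmetric element of $Q_m$ is $nm+1$ \cite{fv}. So for $d=\lfloor m/q\rfloor$ there is a nonsymmetric $f\in Q_d(S_n,\k_p)$ of degree $nd+1$. Then $f^q\in Q_m$ is nonsymmetric of degree at most $nm$, and $Q_m$ does not lift. For $p=2$ this applies to every $m\geq1$, since the least power $q\geq2m+1$ satisfies $q\leq4m$. From now on $p$ is odd.

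Let $n\in\{p,p+1\}$, and suppose instead that $m^*:=-1-m=\langle m\rangle_q+qd$. Let $\tau$ be the permutation lattice if $n=p$, and its sum-zero part if $n=p+1$. In both cases $\tau$ is projective. As in Proposition \ref{prop:jump}, an element $f\in Q_d(\tau)$ of degree $nd+1$ gives $f^{[q]}\in Q_{m^*}(\tau)$ of degree at most $nm^*$. In characteristic $0$, this module begins in degree $nm^*+1<0$. So $Q_{m^*}$ does not lift, and neither does $Q_m$.

Finally let $n\geq p+2$ and $m\geq1$. Let $pq$ be the least power of $p$ with $pq\geq2m+1$. If $nm\geq pq$, the first paragraph applies. Otherwise $(p+2)m\leq pq-1$. Then $m<q\leq2m$, so $\langle m\rangle_q=q-1-m$. We claim that $(p+1)(m+1)\leq pq$. For $m\geq p$ this follows from $(p+1)(m+1)\leq(p+2)m+1$. For $m<p$ we have $q=p$ and $m\leq p-2$, and the claim follows again.

Thus $(p+1)\langle m\rangle_q\geq q$, and $N(S_{p+1})\neq0$ by the previous paragraph. This module is graded and extended from $\k[x_1,\dots,x_{p+1}]$, so its support contains every point whose first $p+1$ coordinates vanish. A general such point has stabilizer $S_{p+1}$. Lemma \ref{lem:local} now gives $N(S_n)\neq0$.
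\end{proof}

\subsection{The cases $n=p$ and $n=p+1$}

Here $p$ is odd. Let $S^\lambda$ be the Specht module, and let $S_\lambda=(S^\lambda)^*$. We use three facts from \cite[8.15, 13.14, 17.14]{james}:
\begin{itemize}
\item $S^\lambda\otimes\sgn\cong S_{\lambda'}$, where $\lambda'$ is the conjugate partition;
\item the space of maps from $S^\lambda$ to a Young permutation module has the same dimension in characteristics $p$ and $0$;
\item $\k S_n$ has a filtration whose factors are $\dim S_\lambda$ copies of each $S_\lambda$.
\end{itemize}
The next two lemmas replace Proposition \ref{prop:digit}.

\begin{lemma}\label{lem:specht}
If all hook lengths of $\lambda$ are at most $p$, then $G_2(S_\lambda)\cong P\otimes S^\lambda$ over $\k_p$, with generators in degree $c_{S^\lambda}(1)$.
\end{lemma}

\begin{proof}
Fix a tableau of shape $\lambda$, with column group $K$ and polytabloid $v\in S^\lambda$. Let $i$ lie in column $\beta_i+1$. In characteristic $0$, the antisymmetric elements of least degree in $M_c(S^\lambda)$ are the multiples of
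\[z=\sum_{w\in S_n/K}\sgn(w)\,w(x^\beta\otimes v).\]
Treat $c$ as a variable. By a theorem of Dunkl \cite{dunkl}, the contravariant norm $\langle z,z\rangle$ is a constant multiple of
\[\nu(c)=\prod_{b\in\lambda}\ \prod_{j=1}^{\mathrm{arm}(b)}\big(j-c\cdot\mathrm{hook}(b)\big).\]
The vector $D^\beta z\in S^\lambda$ is antisymmetric under $K$, so it is a multiple of $v$. We have $\langle z,z\rangle=[S_n:K]\langle v,D^\beta z\rangle$, and at $c=0$ we have $D^\beta z=\beta!\,v=\nu(0)v$. Hence $D^\beta z=\nu(c)v$. The hypothesis on $\lambda$ makes $\nu(1)$ a unit of $\OO$.

Let $\zeta\in(P\otimes S_\lambda)^W=\Hom_W(S^\lambda,P)$ send each polytabloid to its Specht polynomial. Over $\k_0$ it spans the invariants of least degree. By Lemma \ref{lem:basic} \ref{semi}, we can scale the isomorphism $\Psi:M_1(S^\lambda)\to G_2(S_\lambda)$ of Theorem \ref{thm:zero} so that $\Psi(z)=\delta\zeta$. Then $\Psi(v)=\nu(1)^{-1}D^\beta(\delta\zeta)$ is defined over $\OO$. So $\Psi$ reduces to a map of $H_1$-modules over $\k_p$ whose image contains $\delta\zeta$.

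After inverting $\delta$, this image contains $\zeta$ and is stable under partial derivatives. The Specht polynomials have degree less than $p$ in each variable, so the image contains the coefficient of every monomial in $\zeta$. These coefficients span $S_\lambda$, because $\zeta:S^\lambda\to P$ is injective over $\k_p$. Thus the reduction of $\Psi$ has full rank, and it is an isomorphism by Saito's criterion.
\end{proof}

For $n=p+1$ we take $P=\k[x_1,\dots,x_n]/(\sum x_i)$, and identify $\h\cong\h^*$ with $\k^n/\k(1,\dots,1)$. Let $\Omega\subset P\otimes\h$ be the kernel of $a\mapsto\sum a_jx_j$. We write $E(-j)$ for $E$ with degrees raised by $j$.

\begin{lemma}\label{lem:hook}
If $n=p+1$, then $G_2(\h)\cong P(-p)\oplus\Omega(-n)$ as graded $P\rtimes W$-modules over $\k_p$.
\end{lemma}

\begin{proof}
We use integrals of the kind introduced in \cite{fv}. Put $\phi_j(t)=\prod_{l\neq j}(t-x_l)$, and over $\k_0$ let $g_j=\big(\int_0^{x_i}\phi_j\,dt\big)_{i=1}^n\in P\otimes\h$. For $i\neq i'$, the polynomial $\phi_j$ vanishes at $x_i$ or at $x_{i'}$, so $g_j\in G_2(\h)$. Since $\sum\phi_j$ is the derivative of $\prod(t-x_l)$, we have $\sum g_j=0$. Hence $g(a)=\sum a_jg_j$ defines an equivariant map $(P\otimes\h)(-n)\to G_2(\h)$.

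To compute $\det g$, send a polynomial $\phi(t)$ of degree less than $n$ to the integrals $\int_{x_n}^{x_i}\phi\,dt$ for $i<n$, followed by its coefficient of $t^{n-1}$. This map has determinant $\pm\delta/(n-1)!$ on the monomial basis, and so $\pm\delta^2/(n-1)!$ on the basis $\phi_j$. It sends $\sum\phi_j$ to $(0,\dots,0,n)$. Therefore $\det g=\pm\delta^2/n!$, and $p\det g$ is nonzero modulo $p$.

Since $\phi_j=t^p+x_jt^{p-1}+\cdots$, we have
\[g(a)=\frac1p\Big(\sum_ja_jx_j\Big)(x_1^p,\dots,x_n^p)+g'(a)\]
with $g'$ defined over $\OO$. So $g|_\Omega$ can be reduced modulo $p$. Together with $1\mapsto\theta^{[p]}$, it gives an equivariant map $P(-p)\oplus\Omega(-n)\to G_2(\h)$ over $\k_p$.

Choose $a^{(2)},\dots,a^{(p)}\in\Omega(\OO)$ that are independent modulo $p$. The determinant of $pg_1,g(a^{(2)}),\dots,g(a^{(p)})$ is nonzero modulo $p$, and $pg_1$ reduces to $x_1\theta^{[p]}$. So our map is injective. The determinant of its source is generated in degree $p+(pn-p)=\deg\delta^2$, and Saito's criterion applies.
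\end{proof}

\begin{proposition}\label{prop:sngood}
If $n\in\{p,p+1\}$ and $m$ is unobstructed, then $Q_m$ lifts.
\end{proposition}

\begin{proof}
By left exactness, $\H(Q_m)\leq\sum_\lambda\dim(S_\lambda)\H(Q_m(S_\lambda))$ in each degree, with equality over $\k_0$. So it suffices to show that every $Q_m(S_\lambda)$ lifts. We prove the following two statements by induction on $m$.
\begin{enumerate}
\item If all hook lengths of $\lambda$ are at most $p$, then $Q_m(S_\lambda)$ lifts.\label{sn1}
\item If $n=p+1$, then $Q_m(\h)$ is good, so it is free on generators of degrees $nm+1,\dots,nm+p$.\label{sn2}
\end{enumerate}
These are enough. The only partitions not covered by \ref{sn1} are the hooks of size $p+1$, for which $S_\lambda\cong\wedge^i\h$. Given \ref{sn2}, a check in codimension one shows that $G_{2m+1}(\wedge^i\h)=\wedge^iG_{2m+1}(\h)$. Hence $Q_m(\wedge^i\h)=\wedge^iQ_m(\h)$ over both fields.

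Let $m=0$. Then \ref{sn1} holds because $P$ is a sum of Young permutation modules, up to the factor $\k[x_1+\dots+x_n]$. Statement \ref{sn2} holds because $P^{S_{n-1}}\cong R\oplus Q_0(\h)$ has basis $1,x_1,\dots,x_1^{n-1}$.

Let $m\geq1$, and let $pq$ be the least power of $p$ with $pq\geq2m+1$. Then $nm<pq$, so $m<q\leq2m$. The number $m'=q-1-m=\langle m\rangle_q$ is unobstructed and less than $m$. The number $u=m-q=-1-m'$ is $q$-reduced.

For \ref{sn1}, Lemmas \ref{lem:tensor} and \ref{lem:specht} give
\[Q_m(S_\lambda)=\Phi_u(G_2(S_\lambda))\cong Q_u(S^\lambda)(-qc_{S^\lambda}(1)).\]
By Lemma \ref{lem:basic} \ref{twist}, $Q_u(S^\lambda)$ is a shift of $Q_{m'}(S_{\lambda'})$, so it lifts by induction. Comparing with \eqref{eq:zero} proves \ref{sn1}.

For \ref{sn2}, Lemmas \ref{lem:tensor} and \ref{lem:hook} give
\[Q_m(\h)\cong R(-pq)\oplus\Phi_u(\Omega)(-nq).\]
By left exactness, $\Phi_u(\Omega)$ is the kernel of the map $Q_u(\h)\to R$ given by pairing with $\theta^{[q]}$. The inequality $nm<pq$ says that $q<nm'+n$. So by Lemma \ref{lem:euler}, $\theta^{[q]}$ belongs to a basis of $Q_{m'}(\h)$. The kernel is then free on the other vectors of the dual basis. Their degrees are $nu+1,\dots,nu+p$, with $-q$ omitted. After the shift by $nq$, these become $nm+1,\dots,nm+p$, with $pq$ omitted. The summand $R(-pq)$ supplies the missing degree.
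\end{proof}

Propositions \ref{prop:snjump} and \ref{prop:sngood}, together with the trivial case $m=0$, prove Theorem \ref{thm:sn}.

\end{document}
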